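\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\comp}[1]{\overline{#1}}

\title{A short proof that monophonic half-space separation is polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monophonic half-space of a graph is a set of vertices such that both the set
and its complement are closed under chordless paths. It has been known since
2024 that one can decide in polynomial time whether some half-space contains
one given set of vertices and avoids another. We give a short proof of this
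theorem. Being a half-space is expressed by clauses with four literals. Once an
edge leaving the half-space is fixed, each of these clauses either shrinks to
at most two literals or can be discarded. The only result we use without proof
is the tractability of 2-SAT.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A convexity on a finite set $V$ is an intersection-closed family of subsets of
$V$, the \emph{convex sets}, among which are $\emptyset$ and $V$. A
\emph{half-space} is a convex set with a convex complement. Two classical
convexities on the vertices of a graph are the geodesic convexity, whose convex
sets are closed under shortest paths, and the monophonic convexity, whose
convex sets are closed under chordless paths \cite{Duc88,FJ86}.

The \emph{half-space separation} problem asks, for two sets $A$ and $B$,
whether some half-space contains $A$ and avoids $B$. Seiffarth et
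al.~\cite{SHW23} proved it \textsf{NP}-complete for geodesic convexity. For
monophonic convexity, Elaroussi, Nourine and Vilmin \cite{ENV24}, Bressan,
Esposito and Thiessen \cite{BET24}, and Chepoi \cite{Che24} independently
obtained the following result.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm which, given a graph $G$ and two sets
$A,B\subseteq V(G)$, finds a monophonic half-space containing $A$ and disjoint
from $B$, or reports that there is none.
\end{theorem}

The proof in \cite{ENV24} saturates $A$ and $B$ with shadows and forbidden
sets, using a hull algorithm and a bound on the Carath\'eodory number. It then
analyses the saturated pair and arrives at a bipartiteness test. The proof in
\cite{BET24} derives a 2-SAT formula from several auxiliary sets of vertices
and structural results on the cut of a half-space. The proof in \cite{Che24},
given in a slightly corrected form by Bressan et al.~\cite{BCET25}, iterates
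shadows and hulls up to a fixed point, and then imposes equality, difference
and implication constraints on the remaining vertices.

Our contribution is a simpler proof. The earlier proofs collect necessary
conditions and must then show that together they force convexity. We start
instead from a single family of clauses that describes half-spaces exactly, and
show that the long ones are redundant. This takes one observation,
Lemma~\ref{lem:edge}(2). No hull or shadow is computed, the sets $A$ and $B$
appear in the formula only as unit clauses, and no theorem of convexity theory
is assumed.

\begin{remark}
The closest earlier argument is that of \cite{BET24}, and several of our
ingredients are known. All the proofs above guess an edge leaving the
half-space; looking for it on a path from $A$ to $B$ comes from
\cite{ENV24,Che24}. The use of 2-SAT comes from \cite{BET24,Che24}, where the
common neighbors of the ends of this edge also play a special role.
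Lemma~\ref{lem:conflict} rephrases the characterization of half-spaces by their
two borders being cliques \cite{BET24}, which goes back to the description of
convex sets in \cite{Duc88,DPS10}. Lemma~\ref{lem:edge}(1) is the simplest case
of the shadow argument used in all these proofs. We reprove both facts. To our
knowledge, what is new is Lemma~\ref{lem:edge}(2) and the formula it yields.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes the terminology.
Section~\ref{sec:separation} contains the algorithm and the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} gives closing comments.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Graphs.}
Throughout, $G$ is a finite simple undirected graph with vertex set $V$, having
$n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$,
and $N[v]=N(v)\cup\{v\}$. A path is \emph{chordless} if no edge of $G$ joins
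two of its non-consecutive vertices. A shortest path between two vertices in an
induced subgraph of $G$ is chordless in $G$.

\paragraph{Monophonic convexity.}
A set $C\subseteq V$ is \emph{convex} if it contains every chordless path whose
two ends are in $C$. The \emph{sides} of a set $H\subseteq V$ are $H$ and
$\comp{H}=V\setminus H$, and $H$ is a \emph{half-space} if both of its sides
are convex.

\paragraph{Satisfiability.}
A \emph{2-SAT formula} is a conjunction of clauses with at most two literals
each. The empty clause is allowed, and is false.

\begin{theorem}[\cite{APT79}]\label{thm:2sat}
In linear time, one can find a satisfying assignment of a 2-SAT formula or
report that there is none.
\end{theorem}

The problem to be solved is the following. We call any set $H$ as in its output
a \emph{solution}.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}l p{0.74\textwidth}}
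\multicolumn{2}{@{\hspace{\parindent}}l}{Monophonic half-space separation}\\
\textbf{Input:} & A graph $G$ and two sets $A,B\subseteq V$.\\
\textbf{Output:} & A half-space $H$ with $A\subseteq H$ and
$B\subseteq\comp{H}$, if there is one.
\end{tabular}

\section{Half-space separation}
\label{sec:separation}

Let us recall the statement to be proved.

\begin{mainagain}
There is a polynomial-time algorithm which, given a graph $G$ and two sets
$A,B\subseteq V(G)$, finds a monophonic half-space containing $A$ and disjoint
from $B$, or reports that there is none.
\end{mainagain}

Every path stays in one connected component, so a set is a half-space exactly
when it meets each component in a half-space of that component. We may
therefore treat the components separately, and from now on $G$ is connected. If
$A$ meets $B$, there is no solution. If $A$ or $B$ is empty, then $\emptyset$
or $V$ is a solution. Otherwise, the algorithm picks any path from a vertex of
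$A$ to a vertex of $B$. For each vertex $a$ of this path with successor $b$:
\begin{enumerate}[(1)]
\item it builds the 2-SAT formula $\Phi_{ab}$ of Theorem~\ref{thm:formula}
below, whose satisfying assignments encode exactly the solutions containing $a$
and avoiding $b$;
\item it solves $\Phi_{ab}$ by Theorem~\ref{thm:2sat} and, if $\Phi_{ab}$ is
satisfiable, returns the solution found.
\end{enumerate}
Every solution contains the first vertex of the path and avoids the last, so it
contains $a$ and avoids $b$ for one of the pairs tried. Hence, if all the
formulas are unsatisfiable, the algorithm may report that there is no solution.
There are fewer than $n$ formulas, each built and solved in time $O(m^2)$, so
the running time on a connected graph is $O(nm^2)$. Theorem~\ref{thm:main} thus
follows from Theorem~\ref{thm:formula}, which we now derive from two lemmas.

\subsection{Describing half-spaces by conflicts}

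A \emph{pattern} is a quadruple $(u,u',v,v')$ of vertices such that $uu'$ and
$vv'$ are edges, and $u,v$ are distinct and non-adjacent. We allow $u'=v'$. The
pattern is a \emph{conflict} of a set $H\subseteq V$ if $u,v$ lie on one side
of $H$ and $u',v'$ lie on the other.

\begin{lemma}[see \cite{Duc88,BET24}]\label{lem:conflict}
In a connected graph, a set $H$ is a half-space if and only if it has no
conflict.
\end{lemma}

\begin{proof}
Suppose that a side $C$ of $H$ is not convex. Some chordless path with both
ends in $C$ leaves $C$, so it has a subpath $u,u',\dots,v',v$ with at least one
inner vertex and with only its ends in $C$. Then $(u,u',v,v')$ is a conflict.

Conversely, suppose that a half-space $H$ has a conflict $(u,u',v,v')$, and let
$C$ be the side containing $u$ and $v$. Being convex, $\comp{C}$ contains a
shortest $u'v'$-path of $G$. Hence there is a $uv$-path in
$\comp{C}\cup\{u,v\}$. A shortest such path is chordless, and it meets
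$\comp{C}$ because $u,v$ are distinct and non-adjacent. This contradicts the
convexity of $C$.
\end{proof}

\subsection{Fixing an edge}

Let $ab$ be an edge, and let $D$ be the set of vertices adjacent to exactly one
of $a$ and $b$. Note that $a,b\in D$. The set $D$ is the disjoint union of
\[
D_a=\{a\}\cup\bigl(N(a)\setminus N[b]\bigr)
\qquad\text{and}\qquad
D_b=\{b\}\cup\bigl(N(b)\setminus N[a]\bigr).
\]
Call a pattern \emph{small} if at most two of its four entries lie outside $D$.

\begin{lemma}\label{lem:edge}
Let $ab$ be an edge, and let $H\subseteq V$ contain $a$ and avoid $b$.
\begin{enumerate}[(1)]
\item If $H$ is a half-space, then $D_a\subseteq H$ and $D_b\subseteq\comp{H}$.
\item If $H$ has a conflict, then it has a small conflict.
\end{enumerate}
\end{lemma}

\begin{proof}
Both items are symmetric under exchanging $(a,H)$ with $(b,\comp{H})$.

(1) If $w\in N(a)\setminus N[b]$, then $w,a,b$ is a chordless path. Since
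$\comp{H}$ is convex and contains $b$ but not $a$, it does not contain $w$.
Thus $D_a\subseteq H$, and $D_b\subseteq\comp{H}$ by symmetry.

(2) Let $(u,u',v,v')$ be a conflict, where by symmetry $u,v\in H$. If
$u\notin N[a]$, then $(u,u',a,b)$ is a small conflict, and likewise for $v$. So
assume that $u,v\in N[a]$. Every vertex of $N[a]\setminus D$ is adjacent to
$b$. Hence, if $u\notin D$, we may replace $u'$ by $b$ and still have a
conflict. In the same way, if $v\notin D$, we replace $v'$ by $b$. Each of the
edges $uu'$ and $vv'$ now has an end in $D$, so the conflict is small.
\end{proof}

\subsection{Testing satisfiability}

Encode a set $H\subseteq V$ by Boolean variables $x_w$, $w\in V$, where $x_w$
is true when $w\in H$. Take the unit clauses $x_w$ for $w\in A$ and $\neg x_w$
for $w\in B$. For each small pattern $(u,u',v,v')$, add the two clauses
\[
\neg x_u\vee x_{u'}\vee\neg x_v\vee x_{v'}
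\qquad\text{and}\qquad
x_u\vee\neg x_{u'}\vee x_v\vee\neg x_{v'},
\]
which together say that this pattern is not a conflict. Finally, set $x_w$ to
true for $w\in D_a$ and to false for $w\in D_b$, deleting the satisfied clauses
and the false literals. Let $\Phi_{ab}$ be the resulting formula, on the
variables $x_w$ with $w\notin D$. Assignments to these variables encode
precisely the sets $H$ with $D_a\subseteq H$ and $D_b\subseteq\comp{H}$.

\begin{theorem}\label{thm:formula}
Let $ab$ be an edge of a connected graph $G$. Then $\Phi_{ab}$ is a 2-SAT
formula that can be built in time $O(m^2)$. Its satisfying assignments encode
exactly the solutions containing $a$ and avoiding $b$.
\end{theorem}

\begin{proof}
A small pattern has at most two entries outside $D$, so every clause keeps at
most two literals. With an adjacency matrix, the small patterns are listed by
scanning the $4m^2$ pairs of oriented edges. As $n\le m+1$, the construction
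takes time $O(m^2)$.

A solution containing $a$ and avoiding $b$ is encoded by an assignment, by
Lemma~\ref{lem:edge}(1), and this assignment satisfies $\Phi_{ab}$ by
Lemma~\ref{lem:conflict}. Conversely, a set encoded by a satisfying assignment
contains $A\cup\{a\}$, avoids $B\cup\{b\}$, and has no small conflict. By
Lemma~\ref{lem:edge}(2) it has no conflict at all, so it is a half-space by
Lemma~\ref{lem:conflict}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The monophonic half-spaces containing a given end of an edge and avoiding the
other are described by a 2-SAT formula that is read directly from pairs of
edges. This gives Theorem~\ref{thm:main} for all graphs and all sets $A,B$. As
observed in \cite{ENV24,BET24}, applying the theorem to every pair of
singletons also decides whether a graph can be partitioned into two non-empty
convex sets, a case left open in \cite{GGSS20}.

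The argument makes no use of the Carath\'eodory number. It therefore does not
settle the question, raised in \cite{ENV24}, of whether separation is tractable
in every natural convexity of Carath\'eodory number~$2$.

\end{document}
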